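\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}
\title{Asymptotic stability of peakon trains for the modified Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce an admissibility condition for weak solutions of the modified Camassa-Holm (mCH) equation, in which entropy inequalities are imposed on $|u_x|$ instead of $u_x$. Every initial datum in $H^1(\R)$ has a global admissible solution, and this solution agrees with the classical one as long as the latter exists. Peakons are admissible. Our main theorem states that peakons, and ordered trains of peakons and antipeakons, are orbitally stable for all time and asymptotically stable in this class. The perturbation only has to be small in $H^1(\R)$. No sign condition is placed on the momentum, and the solution is followed through all of its singularities.
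\end{abstract}

\section{Introduction}
The subject of this paper is the long time behavior of peakons of the modified Camassa-Holm (mCH) equation
\begin{align}\label{mCH}
m_t+[(u^2-u_x^2)m]_x=0,\quad m=u-u_{xx},\quad x\in\R,~~t>0,
\end{align}
with initial datum $u(\cdot,0)=u_0\in H^1(\R)$. In terms of the kernel $G(x)=\frac12e^{-|x|}$ of $(1-\partial_{xx})^{-1}$, the equation reads
\begin{align}\label{eq:u}
u_t+bu_x+P=0,\quad b=u^2-\tfrac13u_x^2,\quad P=G_x*\big(\tfrac23u^3+uu_x^2\big)+\tfrac13G*u_x^3.
\end{align}
Weak solutions are distributional solutions of \eqref{eq:u}. The basic example is the peakon \cite{GLOQ}
\begin{align}\label{eq:peakon}
u(x,t)=ae^{-|x-ct|},\qquad c=\tfrac23a^2,
\end{align}
which is also called an antipeakon when $a<0$.

Classical solutions of \eqref{mCH} can blow up in finite time \cite{GLOQ}. Weak solutions exist globally when the initial momentum is a finite measure, but they are not unique \cite{GaoLiu}. Gao, Li and Liu \cite{GLL} therefore asked for a selection principle. A principle under which the peakon behaves as a soliton has to answer three questions.
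\begin{description}
\item[(i)] Can it be satisfied for all data and all time, and does it single out the classical solutions and the peakons?
\item[(ii)] Does a solution that starts near a peakon stay near a peakon after blow-up?
\item[(iii)] Does such a solution converge to a peakon as $t\to\infty$? Is the same true for trains of peakons?
\end{description}

Two candidates are the sticky particle method of \cite{GaoLiu} and the dispersive regularization of \cite{GLL}. Both keep the peakon, but for both the answer to (ii) is negative. To see this, take $u_0=p_1G(x)+p_2G(x-\delta)$ with $0<p_1<p_2$. As $\delta\to0$, this datum tends in $H^1$ to a single peakon. Both methods give the two-peakon solution with constant amplitudes, whose peaks separate at the speed $\frac16(p_2^2-p_1^2)$ however small $\delta$ is. A third candidate is vanishing viscosity, which Zhang \cite{Zhang} used to obtain a unique global entropy solution for data in $W^{2,1}(\R)$. As we now explain, the usual entropy condition rejects the peakon itself.

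The slope $v=u_x$ satisfies a balance law with cubic flux,
\begin{align}\label{eq:v}
v_t+\big(u^2v-\tfrac13v^3\big)_x=S,\qquad S:=-P_x.
\end{align}
At the crest of \eqref{eq:peakon}, $v$ jumps from $a$ to $-a$. The characteristic speed $u^2-v^2$ is zero on both sides, while the crest moves at speed $c>0$. Thus characteristics pass through the jump, which violates the Kruzhkov condition. On the other hand, $w=|v|$ does not jump at all. Formally,
\begin{align}\label{eq:w}
w_t+\big(u^2w-\tfrac13w^3\big)_x=\sgn(v)S,
\end{align}
and this flux is strictly concave for $w\ge0$. We call a weak solution \emph{admissible} if $|u_x|$ is an entropy solution of \eqref{eq:w} (see Definition \ref{def:adm}).

For admissible solutions we answer all three questions in the affirmative. Theorem \ref{thm:exist} gives a global admissible solution for each $u_0\in H^1(\R)$, together with weak-strong uniqueness. The main result is Theorem \ref{thm:main}. Let $0<|a_1|<\dots<|a_N|$, let $\kappa>0$ be small, and let $u_0$ be close enough in $H^1$ to a train $\sum_ja_je^{-|x-z_j^0|}$ whose peaks $z_1^0<\dots<z_N^0$ are far apart. Then every admissible solution stays $H^1$-close to such a train for all time, and
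\begin{align}\label{eq:intro}
\lim_{t\to\infty}\Big\|u(\cdot,t)-\sum_{j=1}^Na_j^+e^{-|\cdot-z_j(t)|}\Big\|_{H^1(\kappa t,\infty)}=0,\qquad
\lim_{t\to\infty}\dot z_j(t)=\tfrac23(a_j^+)^2,
\end{align}
for some constants $a_j^+$ close to $a_j$. In particular, a peakon is the only admissible solution with its initial datum. We do not prove uniqueness after blow-up for general data. The stability theorem does not need it, because it applies to all admissible solutions.

We now compare this with earlier stability results. Smooth solutions of \eqref{mCH} conserve
\begin{align}\label{eq:EF}
E(u)=\int_\R(u^2+u_x^2)\,dx,\qquad F(u)=\int_\R(3u^4+6u^2u_x^2-u_x^4)\,dx.
\end{align}
Using these quantities and the method of Constantin and Strauss \cite{CS}, Qu, Liu and Liu \cite{QLL} proved orbital stability of the peakon among classical solutions. Trains were treated in \cite{LLQ}. Liu and Yin \cite{LY} considered perturbations in $H^1\cap W^{1,\infty}$ for solutions that conserve $E$ and $F$. Since shocks in $u_x$ destroy these conservation laws, the results do not cover the solution once a shock has formed. To our knowledge, no asymptotic stability theorem for mCH peakons was available. For the Camassa-Holm equation, Molinet \cite{Mol1,Mol2} proved asymptotic stability of peakons and trains by a Liouville theorem, under sign conditions on $m$ that prevent blow-up. For the mCH equation a sign condition does not prevent blow-up. The conservative peakons of \cite{ChSz,Gao} rest on a different meaning of the product $u_x^2m$ and do not solve \eqref{eq:u}.

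The idea of imposing entropy conditions on the modulus of the unknown comes from the Keyfitz-Kranzer system \cite{KK,Fre,Panov}. In the theory of nonclassical shocks \cite{LeF} it corresponds to the kinetic function $v\mapsto-v$. Our existence proof uses the mass coordinate, as in that literature. The new difficulty is the source $S$, which drives $v$ through zero (see Lemma \ref{lmm:scalar} (ii)). For trains we use the monotonicity method of Martel, Merle and Tsai \cite{MMT}, which El Dika and Molinet \cite{EM} adapted to peakons, and the inequality between $E$ and $F$ from \cite{QLL,LY}. Two further steps are needed. First, the entropy condition turns $H^1$-closeness into uniform smallness of $|u_x|-|u|$, and then shocks change $F$ much less than they change $E$. Second, $(u+u_x)^2$ and $(u-u_x)^2$ satisfy local energy inequalities whose nonlocal terms depend on one side only. Integrating them on the two sides of an integral curve of $b$ gives \eqref{eq:intro} without a Liouville theorem.

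Section \ref{sec:adm} defines admissible solutions and collects their a priori estimates. Section \ref{sec:exist} contains the existence theory. In Section \ref{sec:stab} we prove orbital stability and then asymptotic stability.

\section{Admissible solutions and a priori estimates}\label{sec:adm}
This section gives the precise admissibility condition and derives from it a one-sided estimate, energy inequalities and a Lipschitz bound.

\subsection{The admissibility condition}
We write $u(t)=u(\cdot,t)$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R)}$ and $\sgn0=0$. Throughout the paper,
\begin{gather*}
v=u_x,\quad \alpha=u+v,\quad\beta=u-v,\quad U=\alpha\beta=u^2-v^2,\quad \cE=u^2+v^2,\\
A=\int_x^\infty e^{x-y}\alpha^3(y)\,dy,\quad B=\int_{-\infty}^xe^{y-x}\beta^3(y)\,dy,\quad Z=G*\big(\tfrac23u^3+uv^2\big)+\tfrac13G_x*v^3.
\end{gather*}
From $A=(G+G_x)*\alpha^3$, $B=(G-G_x)*\beta^3$ and $G_{xx}=G-\delta_0$ we get
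\begin{align}\label{eq:alg}
P=\tfrac16(A-B),\quad Z=\tfrac13u^3+\tfrac16(A+B),\quad Z_x=P-\tfrac13v^3,\quad S=uv^2+\tfrac23u^3-Z.
\end{align}

\begin{definition}
Let $I$ be an open time interval, $\gamma\in W^{1,\infty}(\R\times I)$ and $h\in L^\infty(\R\times I)$. A function $0\le w\in L^\infty(\R\times I)$ is an entropy solution of
\begin{align}\label{eq:scalar}
w_t+\gamma w_x-\tfrac13(w^3)_x=h
\end{align}
if for each convex $\eta\in C^2(\R)$, with $\psi'(k)=k^2\eta'(k)$, we have in distributions
\begin{align}\label{eq:entropy}
\mu_\eta:=\eta'(w)h+\gamma_x\eta(w)-\eta(w)_t-[\gamma\eta(w)-\psi(w)]_x\ge0.
\end{align}
\end{definition}

\begin{definition}\label{def:adm}
A weak solution
\[
u\in C([0,T);H^1(\R))\cap L^\infty_{loc}((0,T);W^{1,\infty}(\R))
\]
of \eqref{eq:u} is admissible if, on each $I\Subset(0,T)$, the function $w=|u_x|$ is an entropy solution of \eqref{eq:scalar} with
\[
\gamma=u^2,\qquad h=\sgn(v)(S-2uv^2).
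\]
It is global if $T=\infty$.
\end{definition}

The choices $\eta(k)=\pm k$ give \eqref{eq:w}. Admissibility is preserved by translations, by the scaling $u\mapsto\lambda u(x,\lambda^2t)$ with $\lambda\ne0$, and by concatenation in time.

\begin{remark}
If $v$ is Lipschitz, then \eqref{eq:entropy} holds with equality by the chain rule. So classical solutions are admissible. For a peakon, $w=|u|$ is Lipschitz and \eqref{eq:scalar} holds away from the crest, so peakons are admissible too.

For a piecewise smooth solution, the jump conditions for \eqref{eq:v} and \eqref{eq:w} allow two kinds of jump from a left value $v_-$ to a right value $v_+$. These are the symmetric corners, with $v_+=-v_-$, and the classical shocks, with $v_-v_+\ge0$ and $|v_-|<|v_+|$. The $N$-peakon solutions of \cite{GaoLiu,GLL} with $N\ge2$ distinct positive peaks violate this at their leftmost peak. The example in the Introduction shows that a class with stable peakons cannot contain all of them.
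\end{remark}

\subsection{A scalar balance law with bounded source}
We always take the representative of $w$ that is weakly continuous in time.

\begin{lemma}\label{lmm:scalar}
Let $w$ be an entropy solution of \eqref{eq:scalar} with $|\gamma_x|\le L$ and $|h|\le M$.

$\mathrm{(i)}$ We have $w\in C(I;L^1_{loc}(\R))$. If $[t-\tau,t]\subset I$, $\tau>0$ and $L\tau\le\frac12$, then
\begin{align}\label{eq:oleinik}
w(x,t)\le w(x',t)+2M\tau+2\sqrt{(x'-x)/\tau}\quad\text{for a.e. }x<x'.
\end{align}

$\mathrm{(ii)}$ Let $v$ and $S$ be any bounded functions with $|v|\le w$ and $v_t+[(\gamma-\frac13w^2)v]_x=S$. Then $S=0$ a.e. on $\{w=0\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We approximate $w$ by solutions of equations with smooth coefficients. Let $t_0\in I$ be a Lebesgue point of $t\mapsto w(t)\in L^1(e^{-|x|}dx)$. It can be taken as close to the left end of $I$ as we wish. Let $\gamma_n,h_n$ be mollifications of $\gamma,h$ with the same bounds $L,M$. Put $\Phi(k)=|k|^3/3$ and $\Phi_n(k)=(k^2+n^{-2})^{3/2}/3$. Let $w_n$ be the Kruzhkov solution \cite{Kru} of
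\[
\partial_tw_n+\gamma_n\partial_xw_n-\Phi_n(w_n)_x=h_n,\qquad t>t_0,
\]
whose datum is a mollification of $w(t_0)$. The $w_n$ are uniformly bounded on bounded time intervals, and each is locally BV.

Let $D(x,y,t)=|w(x,t)-w_n(y,t)|$, and put
\[
Q=\sgn(w-w_n)(\Phi(w)-\Phi(w_n)),\qquad Q_n=\sgn(w-w_n)(\Phi_n(w)-\Phi_n(w_n))
\]
with the same arguments. Doubling the variables and then identifying the two time variables gives
\[
D_t+\gamma(x,t)D_x+\gamma_n(y,t)D_y-Q_x-(Q_n)_y\le|h(x,t)-h_n(y,t)|.
\]
Test this with $e^{-|x|}\varrho_\lambda(x-y)$, where $\varrho_\lambda$ is a mollifier supported in $[-\lambda,\lambda]$. The derivative $\varrho_\lambda'$ appears with the factor $(\gamma(x,t)-\gamma_n(y,t))D-Q+Q_n$. On its support this factor is bounded by $L\lambda D+o(1)$ as $n\to\infty$. Replacing $w(x,t)$ by $w(y,t)$ therefore costs an error that vanishes with $\lambda$, uniformly in $n$. Let $n\to\infty$ and then $\lambda\to0$. The function $d(t)=\limsup_n\int e^{-|x|}|w-w_n|\,dx$ satisfies $d(t)\le C\int_{t_0}^td$ for a.e. $t$. Hence $d=0$, and $w_n\to w$ a.e. along a subsequence.

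We use the following facts from Dafermos' theory \cite{Daf} of BV entropy solutions of smooth balance laws with strictly convex or concave flux. From a.e. point $(x,t)$ there is a backward characteristic, defined down to time $t_0$, which solves
\begin{align}\label{eq:char}
\dot\xi=\gamma_n(\xi,s)-\Phi_n'(k),\quad \dot k=h_n(\xi,s),\quad \xi(t)=x,\quad k(t)=w_n(x,t).
\end{align}
Two such curves do not cross.

\textbf{Step 2.} We prove (i). Let $(\xi,k)$ and $(\xi',k')$ start from $(x,t)$ and $(x',t)$, where $x<x'$. Suppose that $\Delta:=w_n(x,t)-w_n(x',t)-2M\tau>0$. Then $k-k'\ge\Delta$ on $[t-\tau,t]$. Since $\Phi_n''(k)\ge2|k|$ and $\xi'\ge\xi$,
\[
\frac d{ds}(\xi'-\xi)\ge-L(\xi'-\xi)+\tfrac12\Delta^2.
\]
So $x'-x\ge\frac12e^{-L\tau}\tau\Delta^2\ge\frac14\tau\Delta^2$. This gives \eqref{eq:oleinik} for a.e. $t$, and then for every $t$ by weak continuity.

Taking $\tau=y^{1/3}$, we get $w(x,t)-w(x+y,t)\le Cy^{1/3}$ for small $y>0$. The integral of this difference over a bounded interval is $O(y)$. Hence its local $L^1$ norm is $O(y^{1/3})$, locally uniformly in $t$. By compactness, weak continuity in time improves to continuity in $L^1_{loc}$.

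\textbf{Step 3.} We prove (ii). We may assume $L|I|\le\frac12$. Let $Y(y,t)$ be the flow of $\gamma$ from time $t_0$, so that $\frac12\le Y_y\le2$. Write $\tilde w(y,t)=w(Y(y,t),t)$, and define $\tilde S$ in the same way. The flows $Y_n$ of $\gamma_n$ converge uniformly to $Y$. In the coordinate defined by $Y_n$, the curve \eqref{eq:char} has velocity $-\Phi_n'(k)/\partial_yY_n$.

Let $(y_*,t_*)$ correspond to a point where $w_n\to w=0$. Put $K=16M^2+1$ and, for small $r>0$,
\[
B_r=(y_*-2Kr^3,y_*-Kr^3)\times(t_*-r,t_*).
\]
On $[t_*-2r,t_*]$ the backward characteristic from this point has $|k|\le2Mr+o(1)$. So it stays within $16M^2r^3+o(1)<Kr^3$ of $y_*$. Now take a point $(y,t)\in B_r$ of convergence with $\tilde w(y,t)>Mr$. Its backward characteristic starts to the left of the first one. Between the times $t$ and $t-r$ it moves to the right by at least $\frac12r(\tilde w(y,t)-Mr)^2-o(1)$. Since the curves do not cross, $\frac12r(\tilde w(y,t)-Mr)^2\le3Kr^3$. Thus
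\begin{align}\label{eq:box}
\tilde w\le Cr\quad\text{a.e. in }B_r.
\end{align}

Apply the Lebesgue differentiation theorem for the doubling metric $\max(|t-t'|,|y-y'|^{1/3})$. We may then assume that $(y_*,t_*)$ is a density point of $\{\tilde w=0\}$ and a Lebesgue point of $\tilde SY_y$. Fix $\phi\in C_c^\infty((-2K,-K)\times(-1,0))$ with integral one, and set $\phi_r=\phi((y-y_*)/r^3,(t-t_*)/r)$. As a function of $(x,t)$ this is a Lipschitz test function for the equation of $v$. By \eqref{eq:box},
\[
\Big|\iint\tilde SY_y\phi_r\,dy\,dt\Big|\le C\iint\big(\tilde w|\partial_t\phi_r|+\tilde w^3|\partial_y\phi_r|\big)\,dy\,dt\le C|B_r\cap\{\tilde w>0\}|=o(r^4).
\]
Dividing by $r^4$ gives $\tilde S(y_*,t_*)=0$.
\end{proof}

\subsection{Energy inequalities and a Lipschitz bound}
For an admissible solution, let $\mu_2$ and $\mu_4$ be the measures \eqref{eq:entropy} for $\eta=k^2$ and $\eta=k^4$. We write $E(t)$ and $F(t)$ for the functionals \eqref{eq:EF} at $u(t)$.

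\begin{lemma}\label{lmm:energy}
Let $u$ be admissible.

$\mathrm{(i)}$ The energy $E(t)$ is nonincreasing, and
\begin{align}
\cE_t+\big[b\cE-\tfrac16U^2+\tfrac13u(A+B)\big]_x&=-\mu_2,\label{eq:locE}\\
(\alpha^2)_t+\big[b\alpha^2-\tfrac16U^2+\tfrac23uA\big]_x&=-\mu_2,\label{eq:alpha}\\
(\beta^2)_t+\big[b\beta^2-\tfrac16U^2+\tfrac23uB\big]_x&=-\mu_2.\label{eq:beta}
\end{align}

$\mathrm{(ii)}$ If $0<s<t$, $\sigma>0$ and $|U|\le\sigma$ a.e. in $\R\times(s,t)$, then
\begin{align}\label{eq:Fmono}
F(t)\ge F(s)-18\sigma\,(E(s)-E(t)).
\end{align}
\end{lemma}

\begin{proof}
Put $S_0=\frac23u^3-Z$. Then $wh=v(S_0-uv^2)$, and \eqref{eq:entropy} gives
\begin{align}
(v^2)_t+(u^2v^2-\tfrac12v^4)_x&=2vS_0-\mu_2,\label{eq:v2}\\
(v^4)_t+(u^2v^4-\tfrac23v^6)_x&=4v^3S_0-2uv^5-\mu_4.\label{eq:v4}
\end{align}

(i). The function $u$ is locally Lipschitz for $t>0$, so $(u^2)_t=-2u(bv+P)$. Adding this to \eqref{eq:v2} and using $Z_x=P-\frac13v^3$, we find
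\[
\cE_t+\big(\tfrac16u^4+u^2v^2-\tfrac12v^4+2uZ\big)_x=-\mu_2.
\]
By \eqref{eq:alg} this is \eqref{eq:locE}. Next, the $x$-derivative of the equation for $u^2$ is
\[
(2uv)_t+\big[2buv+\tfrac13u(A-B)\big]_x=0.
\]
Adding it to \eqref{eq:locE} and subtracting it from \eqref{eq:locE} gives \eqref{eq:alpha} and \eqref{eq:beta}. The flux in \eqref{eq:locE} is integrable in $x$, so $E(s)-E(t)=\mu_2(\R\times(s,t))$.

(ii). Multiply \eqref{eq:v2} by $6u^2$, subtract \eqref{eq:v4}, and use \eqref{eq:u} for the time derivatives of $u^2$ and $u^4$. Integration over $\R\times(s,t)$ yields
\[
F(t)-F(s)=\iint(d\mu_4-6u^2d\mu_2)+\iint\big[4u^3v^3-12(u^3+uv^2)P+(12u^2v-4v^3)S_0\big].
\]
After an integration by parts in the term $-4(u^3)_xZ$, the $x$-integral of the bracket becomes
\[
-12\int_\R\big[(\tfrac23u^3+uv^2)P-\tfrac13v^3Z\big]dx.
\]
This is zero because $G$ is even and $G_x$ is odd.

Fix a point $(x_*,t_*)$ of the strip and put $\lambda=u(x_*,t_*)^2-2\sigma$. Near this point, $w^2\ge\lambda\ge u^2-3\sigma$. The function $k^4-6\lambda k^2$ is convex on the half-line $\{k\ge0:k^2\ge\lambda\}$, and extends from there to a convex $C^2$ function on $\R$. Hence $\mu_4\ge6\lambda\mu_2\ge(6u^2-18\sigma)\mu_2$ near $(x_*,t_*)$. Since the point is arbitrary, \eqref{eq:Fmono} follows.
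\end{proof}

\begin{lemma}\label{lmm:lip}
There is an absolute constant $C$ such that every admissible solution satisfies
\begin{align}\label{eq:lip}
\|u_x(t)\|_\infty\le C\big(E(0)^{1/2}+(E(0)/t)^{1/4}\big).
\end{align}
\end{lemma}

\begin{proof}
By scaling it suffices to prove $\|w(t)\|_\infty\le C\phi(t)$, where $\phi(t)=1+t^{-1/4}$, when $E(0)\le1$. We may assume that $w$ is bounded on $\R\times(0,T)$. Indeed, we can decrease $T$, start from a positive time, and let that time tend to zero at the end.

Let $K=\max(1,\sup_t\|w(t)\|_\infty/\phi(t))$ and fix $t$. On $(t/4,T)$ we have $w\le\Lambda:=2K\phi(t)$. There $\|u\|_\infty\le1$ and $\|v^3\|_1\le\Lambda$, so Lemma \ref{lmm:scalar} applies with $L=2\Lambda$ and $M=C\Lambda^2$. Take $\tau=\min(t/2,c_*/\Lambda)$, where the absolute constant $c_*$ is so small that $L\tau\le\frac12$ and $2M\tau\le\Lambda/4$. Average \eqref{eq:oleinik} over $x'\in(x,x+\sqrt\tau)$ and use $\|w\|_2\le1$. This gives
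\[
\|w(t)\|_\infty\le\tfrac14\Lambda+3\tau^{-1/4}\le\big(\tfrac12K+CK^{1/4}\big)\phi(t).
\]
Taking the supremum over $t$ shows that $K\le C$.
\end{proof}

By \eqref{eq:u} and \eqref{eq:lip}, we have $\|u_t(t)\|_\infty\le C(1+t^{-3/4})$, where $C$ depends only on a bound for $E(0)$. In particular,
\begin{align}\label{eq:holder}
\|u(t)-u(0)\|_\infty\le Ct^{1/4},\qquad 0\le t\le1.
\end{align}

\section{Global existence}\label{sec:exist}
In this section we prove the following theorem.

\begin{theorem}\label{thm:exist}
Let $u_0\in H^1(\R)$.

$\mathrm{(i)}$ There is a global admissible solution with $u(0)=u_0$. If also $u_0\in W^{1,\infty}(\R)$, it can be chosen in $L^\infty(0,\infty;W^{1,\infty}(\R))$.

$\mathrm{(ii)}$ If $u_n$ are global admissible solutions and $u_n(0)\to u_0$ in $H^1(\R)$, then a subsequence converges locally uniformly to a global admissible solution with datum $u_0$.

$\mathrm{(iii)}$ Let $\bar u\in C([0,T);H^2(\R))$ solve \eqref{eq:u} with datum $u_0$, and let $\bar m=\bar u-\bar u_{xx}$ be bounded. Then every admissible solution with datum $u_0$ equals $\bar u$ on $[0,T)$.
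\end{theorem}

\subsection{Relaxed solutions}
The entropy inequalities give strong compactness of $|u_x|$ but not of $u_x$. So a limiting process leads at first to a pair $(u,w)$ with only $|u_x|\le w$. For such a pair we put
\begin{align}\label{eq:relax}
b=u^2-\tfrac13w^2,\quad P=G_x*\big(\tfrac23u^3+uw^2\big)+\tfrac13G*(w^2v),\quad S=-P_x.
\end{align}

\begin{definition}
A pair $u,w\in L^\infty_{loc}((0,T);L^2\cap L^\infty)$ with $|v|\le w$ is a relaxed solution if, with the notation \eqref{eq:relax}, we have $u_t+bv+P=0$, and $w$ is an entropy solution of \eqref{eq:scalar} on each $I\Subset(0,T)$ with
\[
\gamma=u^2,\qquad h=f-2uvw,
\]
for some $f$ satisfying $|f|\le|S|$ and $wf=vS$.
\end{definition}

The next proposition shows that the sign of $u_x$ cannot develop fine oscillations.

\begin{proposition}\label{pro:relax}
Let $(u,w)$ be a relaxed solution with $u\in C(\R\times[0,T))$ and $u(0)=u_0\in H^1(\R)$. Assume that
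\begin{align}\label{eq:relaxbounds}
\|u(t)\|_\infty+\|w(t)\|_\infty\le C(1+t^{-1/4}),\qquad \int_\R(u^2+w^2)(t)\,dx\le e^{Ct}E(u_0).
\end{align}
Then $w=|u_x|$ and $u$ is admissible.
\end{proposition}

\begin{proof}
By Lemma \ref{lmm:scalar} (i), the inequalities \eqref{eq:relaxbounds} and $|v|\le w$ hold at every positive time. Put $q=(w^2-v^2)^{1/2}$. As $t\to0$ we have $u(t)\rightharpoonup u_0$ in $H^1$. The second bound in \eqref{eq:relaxbounds} then implies
\begin{align}\label{eq:q0}
u(t)\to u_0\text{ in }H^1,\qquad\|q(t)\|_2\to0.
\end{align}

Since $v_t+(bv)_x=S$, Lemma \ref{lmm:scalar} (ii) gives $S=f=0$ a.e. on $\{w=0\}$. Let $\omega=e^{-|x|}$ and $\rho=\omega w$. Let $\theta=v/w$, with $\theta=0$ where $w=0$. Then
\[
\rho_t+(b\rho)_x=g_1:=\omega\theta S+\omega'bw,\qquad(\rho\theta)_t+(b\rho\theta)_x=g_2:=\omega S+\omega'bv,
\]
and $g_1=g_2=0$ a.e. on $\{\rho=0\}$.

We pass to the mass coordinate $y=W(x,t):=\int_{-\infty}^x\rho\,dx'$. For fixed $t$, this map sends $\rho\,dx$ to Lebesgue measure on $(0,W(\infty,t))$, and it is injective outside a $\rho\,dx$-null set. Define $\Theta$ and $\tilde g_i$ on that interval by $\Theta\circ W=\theta$ and $\tilde g_i\circ W=g_i/\rho$, and extend them by zero. Because $g_i$ vanishes where $\rho$ does, the image of $g_i\,dx$ is exactly $\tilde g_i\,dy$. With $\Gamma(y,t)=\int_0^y\tilde g_1\,dy'$, the locally Lipschitz function $W$ therefore satisfies $W_t+bW_x=\Gamma(W,t)$. Testing the equation for $\rho\theta$ with $\chi(W)$, where $\chi\in C_c^\infty(\R)$, we obtain
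\[
\Theta_t+(\Gamma\Theta)_y=\tilde g_2\quad\text{in }\R\times(0,T).
\]
Here $\Theta$ is bounded, compactly supported in $y$ and weakly continuous in $t$. The functions $\Gamma_y=\tilde g_1$ and $\tilde g_2$ are bounded in $L^1(\R)$, locally in time.

The commutator lemma of DiPerna and Lions \cite{DL} states that $\varrho_\lambda*(\Gamma\Theta_y)-\Gamma(\varrho_\lambda*\Theta)_y\to0$ in $L^1_{loc}$ for a mollifier $\varrho_\lambda$, whenever $\Theta$ is bounded and $\Gamma\in L^1_tW^{1,1}_{loc}$. So for each $H\in C^1([-1,1])$,
\[
H(\Theta)_t+(\Gamma H(\Theta))_y=H'(\Theta)(\tilde g_2-\Theta\tilde g_1)+H(\Theta)\tilde g_1.
\]
This may be integrated between any two positive times, since $\varrho_\lambda*\Theta(t)\to\Theta(t)$ in $L^1$ for every $t$. Apply it to $H-H(0)$, integrate in $y$, and add $H(0)$ times the integrated equation for $\rho$. In the original variable the result is
\[
\frac d{dt}\int_\R\omega wH(\theta)\,dx=\int_\R\omega S\big[(1-\theta^2)H'(\theta)+\theta H(\theta)\big]dx+\int_\R\omega'bwH(\theta)\,dx.
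\]
For $H=(1+\lambda-\theta^2)^{1/2}$ with $\lambda>0$, the bracket equals $\lambda\theta/H$, which is bounded by $\sqrt\lambda$. Letting $\lambda\to0$ and using Gronwall's inequality, we get
\[
\int_\R\omega q(t)\,dx\le\exp\Big(\int_s^t\|b\|_\infty\Big)\int_\R\omega q(s)\,dx,\qquad0<s<t.
\]
By \eqref{eq:relaxbounds}, $\|b\|_\infty$ is integrable at time zero. Hence \eqref{eq:q0} gives $q(t)=0$ for all $t$. Thus $w=|v|$ and $f=\sgn(v)S$.

It remains to check continuity in $H^1$ at positive times. Since $v$ is weakly continuous and $|v|$ is continuous in $L^2_{loc}$, the function $v$ is continuous in $L^2_{loc}$. The derivation of \eqref{eq:locE} applies to $u$, and its flux is integrable on $\R\times(0,T')$ for $T'<T$. A cutoff gives $\int_{|x|>2\ell}\cE(t)\le\int_{|x|>\ell}\cE(0)+C/\ell$ for $t\le T'$. This controls the tails and completes the proof.
\end{proof}

\subsection{A parabolic approximation and the proof of Theorem \ref{thm:exist}}

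\begin{proof}[Proof of Theorem \ref{thm:exist}]
\textbf{Step 1.} Let $u_0\in H^1\cap W^{1,\infty}$. For $\nu>0$ consider the following system for two unknowns $(u,w)$, with the notation \eqref{eq:relax}:
\begin{align}\label{eq:visc}
u_t+bv+P=\nu u_{xx},\qquad w_t+(bw)_x=f+\nu w_{xx},\qquad f=\frac{vS+\nu|S|}{w+\nu}.
\end{align}
The data are $\varrho_\nu*u_0$ and $\varrho_\nu*|u_0'|$. The nonlinear terms are locally Lipschitz from $\{(u,w)\in H^2\times H^1:\inf w>-\nu\}$ to $H^1\times L^2$. So Duhamel's formula gives a local strong solution.

The functions $r_\pm=w\pm v$ are initially nonnegative and satisfy
\[
\partial_tr_\pm+(br_\pm)_x-\nu\partial_{xx}r_\pm=\pm\frac{S}{w+\nu}\,r_\pm+\frac{\nu(|S|\pm S)}{w+\nu}.
\]
The last term is nonnegative, so $r_\pm\ge0$. Therefore
\begin{align}\label{eq:f}
|v|\le w,\qquad|f|\le|S|,\qquad|wf-vS|\le2\nu|S|.
\end{align}
Let $\Lambda(t)=\|u\|_\infty+\|w\|_\infty$. Write the second equation in \eqref{eq:visc} as
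\[
w_t+(u^2-w^2)w_x-\nu w_{xx}=f-2uvw.
\]
The maximum principle and the $L^2$ estimate give
\[
\Lambda(t)\le\Lambda(0)+C\int_0^t\Lambda^3,\qquad\frac d{dt}\int_\R(u^2+w^2)+2\nu\int_\R w_x^2\le C\Lambda^2\int_\R(u^2+w^2).
\]
While $\Lambda$ is bounded, the $H^1\times L^2$ norm of the nonlinear terms is at most a constant times $\|(u,w)\|_{H^2\times H^1}$, so the solution can be continued. Hence the solutions $(u^\nu,w^\nu)$ exist with uniform bounds up to a time $T>0$ that depends only on $\|u_0\|_{W^{1,\infty}}$.

\textbf{Step 2.} We let $\nu\to0$. The $u^\nu$ are uniformly Lipschitz in $x$, and their time derivatives are bounded in $W^{-1,\infty}$. So a subsequence converges locally uniformly on $\R\times[0,T)$ to some $u$, and $v^\nu(t)\rightharpoonup v(t)$ for each $t$.

For $w^\nu$, the expression $\mu_\eta$ in \eqref{eq:entropy} equals $\nu\eta''(w^\nu)(w_x^\nu)^2-\nu\eta(w^\nu)_{xx}$. The first term is bounded in $L^1$, and it is nonnegative for convex $\eta$. The second tends to zero in $H^{-1}$. We apply Murat's lemma and the div-curl lemma as in \cite{Tar}, with the entropies $k$ and $k^3/3$. The terms containing $\gamma=u^2$ cancel, and at a.e. point the Young measure $\pi$ of $w^\nu$ satisfies
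\[
\iint\Big[\tfrac15(k-l)(k^5-l^5)-\tfrac19(k^3-l^3)^2\Big]d\pi(k)\,d\pi(l)=0.
\]
By the Cauchy-Schwarz inequality, the integrand is positive for $k\ne l$. So $w^\nu\to w$ a.e. along a subsequence. It follows that $P^\nu\to P$ and $S^\nu\to S$ a.e. If $f$ is a weak limit of $f^\nu$, then \eqref{eq:f} gives $|f|\le|S|$ and $wf=vS$. Thus $(u,w)$ is a relaxed solution satisfying \eqref{eq:relaxbounds}, and $u$ is admissible by Proposition \ref{pro:relax}.

By Lemmas \ref{lmm:energy} and \ref{lmm:lip}, the construction can be repeated on time intervals of a fixed length. This gives a global admissible solution that is bounded in $W^{1,\infty}$.

\textbf{Step 3.} We prove (ii). By \eqref{eq:lip} and \eqref{eq:holder}, a subsequence of $u_n$ converges locally uniformly on $\R\times[0,\infty)$. For $t>0$ the entropy measures of $|\partial_xu_n|$ are nonnegative and locally bounded as distributions. Hence they are locally bounded as measures. The argument of Step 2 gives a relaxed solution satisfying \eqref{eq:relaxbounds}, and Proposition \ref{pro:relax} proves (ii). Approximating $u_0\in H^1$ by Lipschitz data now completes the proof of (i).

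\textbf{Step 4.} We prove (iii). Write \eqref{eq:u} as $u_t=\cV(u)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $H^1$. For $\phi\in H^2$,
\[
\langle\phi,\cV(\phi)\rangle=\tfrac14\int_\R\big[(\phi^2-\phi_x^2)^2\big]_x\,dx=0.
\]
Differentiating at $\bar u$ gives $\langle\zeta,\cV(\bar u)\rangle+\int\bar m\,\cV'(\bar u)\zeta\,dx=0$ for $\zeta\in H^2$, and then for $\zeta\in H^1$ by density. With $\zeta=u-\bar u$ we obtain
\[
\frac d{dt}\langle u,\bar u\rangle=\int_\R\bar m\big[\cV(u)-\cV(\bar u)-\cV'(\bar u)\zeta\big]dx.
\]
Since $\cV$ is cubic, \eqref{eq:lip} bounds the $L^1$ norm of the bracket by $C(1+t^{-1/4})\|\zeta\|_{H^1}^2$. The energy $E(u)$ does not increase and $E(\bar u)$ is constant. Hence
\[
\|\zeta(t)\|_{H^1}^2\le C\int_0^t(1+s^{-1/4})\|\zeta(s)\|_{H^1}^2\,ds,
\]
and $\zeta=0$.
\end{proof}

\section{Stability of peakon trains}\label{sec:stab}
Fix $N\ge1$ and real amplitudes with $0<|a_1|<\dots<|a_N|$. Put $c_j=\frac23a_j^2$ and $c_0=0$. For $z\in\R^N$ and $\e>0$, define
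\begin{gather*}
R_z(x)=\sum_{j=1}^Na_je^{-|x-z_j|},\\
\cN_\e=\big\{\phi\in H^1(\R):\|\phi-R_z\|_{H^1}<\e\text{ for some }z\text{ with all }z_{j+1}-z_j>1/\e\big\}.
\end{gather*}

\begin{theorem}\label{thm:main}
For any $\kappa\in(0,c_1)$ and $\e>0$ there is $\delta>0$ with the following property. Let $u$ be a global admissible solution such that, for some $z^0\in\R^N$,
\[
\|u(0)-R_{z^0}\|_{H^1}\le\delta,\qquad z^0_{j+1}-z_j^0\ge1/\delta\quad(1\le j<N).
\]

$\mathrm{(i)}$ For all $t\ge0$ we have $u(t)\in\cN_\e$.

$\mathrm{(ii)}$ There are constants $a_j^+$ with $|a_j^+-a_j|\le\e$ and functions $z_j\in C^1([1,\infty))$ such that \eqref{eq:intro} holds.
\end{theorem}

We may decrease $\kappa$ and $\e$. So we assume that $4\kappa\le c_j-c_{j-1}$ for all $j$, that $\e$ is small, and that $\delta$ is small in terms of $\e$. In this section the constants $C$ depend only on the $a_j$ and on $\kappa$. Set
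\[
T=\sup\{t:u(s)\in\cN_\e\text{ for }0\le s\le t\},\qquad\sigma=\e^{1/8}.
\]
If $T=\infty$, then $[\delta,T]$ means $[\delta,\infty)$. We will use the identity
\begin{align}\label{eq:dist}
\|\phi-R_z\|_{H^1}^2=E(\phi)+E(R_z)-4\sum_ja_j\phi(z_j).
\end{align}

\subsection{Pointwise control of the slope and monotonicity}
We first show that the characteristic speed $U=u^2-u_x^2$ is uniformly small.

\begin{lemma}\label{lmm:slope}
We have $T>\delta$, $\|u(\delta)-R_{z^0}\|_{H^1}\le C\delta^{1/8}$ and
\begin{align}\label{eq:slope}
\big\||u_x(t)|-|u(t)|\big\|_\infty\le C\sigma\quad\text{for }t\in[\delta,T].
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:dist}, \eqref{eq:holder} and the monotonicity of $E$, we have $\|u(t)-R_{z^0}\|_{H^1}^2\le\delta^2+Ct^{1/4}$ for $t\le1$. This proves the first two statements.

Let $\bar w_z=\sum_j|a_j|e^{-|x-z_j|}$. This is a Lipschitz function. In $L^2\cap L^\infty$ it differs from both $|R_z|$ and $|\partial_xR_z|$ by an amount that is exponentially small in the least gap of $z$. Put $d=w(t)-\bar w_z$, and let $0<\tau\le\min(t/4,\e)$. By \eqref{eq:lip}, Lemma \ref{lmm:scalar} applies on $(t/2,2t)$ with $L\le C\tau^{-1/4}$ and $M\le C\tau^{-1/2}$. Let $\ell=\|d\|_2\sqrt\tau$. Average \eqref{eq:oleinik} over $x'\in(x,x+\ell)$ to bound $d$ from above, and over $x\in(x'-\ell,x')$ to bound it from below. We get
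\begin{align}\label{eq:interp}
\|d\|_\infty\le C\big(\|d\|_2^{1/2}\tau^{-1/4}+\tau^{1/2}\big).
\end{align}
If $4\e\le t\le T$, there is $z$ with $\|d\|_2+\||u|-\bar w_z\|_\infty\le C\e$. Then \eqref{eq:interp} with $\tau=\e$ gives \eqref{eq:slope}.

For $t\le4\e$ we take $\bar w=\bar w_{z^0}$ and $d=w-\bar w$. Use \eqref{eq:entropy} for $\eta=k^2$, and test \eqref{eq:scalar} with $\bar w$. This gives
\[
\frac d{dt}\|d\|_2^2\le\int_\R\Big[2hd+\gamma_xd^2-2\gamma\bar w_xd+\tfrac23(w^3-\bar w^3)\bar w_x\Big]dx\le Ct^{-1/4}\|d\|_2,
\]
because $\|h\|_2+\|\gamma_x\|_\infty+\|w^2\|_2\le C(1+\|w\|_\infty)$ and $\|d\|_2\le C$. Hence $\|d(t)\|_2\le C(\delta+t^{3/4})$. For $\delta\le t\le4\e$, estimate \eqref{eq:interp} with $\tau=t/4$ gives $\|d\|_\infty\le Ct^{1/8}$. Also $\||u|-\bar w\|_\infty\le Ct^{1/4}$ by \eqref{eq:holder}. This proves \eqref{eq:slope}.
\end{proof}

In particular, $\|u(t)\|_{W^{1,\infty}}\le C$ on $[\delta,T]$. Next we locate the peaks and estimate the energy to the right of a moving point. Put
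\[
\Psi(x)=(1+e^{-x/2})^{-1},\qquad J(y,t)=\int_\R\Psi(x-y)\cE(x,t)\,dx.
\]
The derivative $\Psi'$ is comparable to $e^{-|x|/2}$.

\begin{lemma}\label{lmm:mod}
There are $z_j\in C^1([\delta,T])$ with $|z_j(\delta)-z_j^0|\le1$, $(G_x*u)(z_j(t),t)=0$ and
\begin{align}\label{eq:mod}
\|u(t)-R_{z(t)}\|_\infty+\|u(t)-R_{z(t)}\|_{H^1}^2+|\dot z_j(t)-c_j|\le C\e.
\end{align}
If $y(\cdot)$ is affine with slope at least $\kappa/2$, and $\delta\le s\le t\le T$, then
\begin{align}\label{eq:mono}
J(y(t),t)\le J(y(s),s)+C\sum_j\int_s^te^{-|y(\tau)-z_j(\tau)|/2}d\tau.
\end{align}
\end{lemma}

\begin{proof}
For each $t\in[\delta,T]$ there is $\hat z$ with gaps larger than $1/\e$ and $\|u(t)-R_{\hat z}\|_{H^1}\le2\e$. Any two such choices differ by $O(\e)$. We have $G_x*(ae^{-|\cdot|})=-\frac a2xe^{-|x|}$ and $(G_x*u)_x=G*u-u$. So $G_x*u$ has exactly one zero $z_j$ in $|x-\hat z_j|\le\frac12$. This zero is simple, and $|z_j-\hat z_j|\le C\e$. Since $u_t\in C([\delta,T];L^2)$, the implicit function theorem shows that $z_j$ is $C^1$, with
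\begin{align}\label{eq:zdot}
\dot z_j=\frac{[G_x*(bv+P)](z_j)}{(G*u-u)(z_j)}.
\end{align}
For an exact peakon the quotient is its speed. The map $u\mapsto bv+P$ is Lipschitz from $H^1$ to $L^2$ on bounded sets of $H^1\cap W^{1,\infty}$, and the other peaks contribute exponentially small terms. This proves \eqref{eq:mod}.

The flux in \eqref{eq:locE} is bounded above by $C|u|(\cE+G*\cE)$. Hence
\[
\frac d{dt}J(y(t),t)\le\int_\R\Psi'(x-y)\Big[-\frac\kappa2\cE+C\Big(\e+\sum_je^{-|x-z_j|}\Big)(\cE+G*\cE)\Big]dx.
\]
Since $G*\Psi'\le C\Psi'$, the negative term absorbs the term containing $\e$. Finally, $\Psi'(x-y)e^{-|x-z_j|}\le Ce^{-|y-z_j|/2}$, and \eqref{eq:mono} follows.
\end{proof}

\subsection{Orbital stability}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Suppose that $T<\infty$. In this proof $o(1)$ denotes a quantity that tends to zero with $\delta$, for fixed $\e$ and uniformly in $u$ and $T$. For $2\le j\le N$ consider the lines
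\[
y_j(t)=y_j^0+\tfrac12(c_{j-1}+c_j)(t-\delta),\qquad\big|y_j^0-\tfrac12(z_{j-1}^0+z_j^0)\big|\le\frac1{4\delta}.
\]
They satisfy $|y_j(t)-z_i(t)|\ge\frac1{4\delta}-1+\kappa(t-\delta)$ for all $i$. By \eqref{eq:mono} and Lemma \ref{lmm:slope},
\[
J(y_j(T),T)\le\sum_{i\ge j}2a_i^2+o(1).
\]
By averaging over $y_j^0$, we can choose it so that $\int\Psi'(x-y_j(T))\cE(x,T)\,dx\le C\delta$. Then $u(y_j(T),T)=o(1)$, and $J(y_j(T),T)$ differs by $o(1)$ from the energy in $x>y_j(T)$.

We now work at time $T$. Put $y_1=-\infty$, $y_{N+1}=\infty$, $\Omega_j=(y_j,y_{j+1})$ and $E_j=\int_{\Omega_j}\cE\,dx$. The preceding estimates, the monotonicity of $E$ and \eqref{eq:mod} give
\begin{align}\label{eq:s}
s_j:=\sum_{i\ge j}(2a_i^2-E_i)\ge-o(1),\qquad|s_j|\le C\sqrt\e,\qquad 1\le j\le N.
\end{align}
We also set $s_{N+1}=0$.

Let $\xi_j$ be a maximum point of $|u|$ in $\Omega_j$ and let $M_j=u(\xi_j)$. By \eqref{eq:mod}, $\xi_j=z_j(T)+O(\e)$ and $M_j=a_j+O(\e)$. Following \cite{CS}, put $g=u+\sgn(x-\xi_j)u_x$ on $\Omega_j$. Since $g^2=\cE+\sgn(x-\xi_j)(u^2)_x$,
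\[
D_j:=\int_{\Omega_j}g^2=E_j-2M_j^2+o(1),\qquad\int_{\Omega_j}u^2g^2=\int_{\Omega_j}u^2\cE-M_j^4+o(1).
\]
The density of $F$ is $4u^2\cE-U^2$. Therefore
\[
F(T)\le\sum_j(4M_j^4+4M_j^2D_j)+o(1)=\sum_j(E_j^2-D_j^2)+o(1).
\]
On the other hand, $18|U|\le a_1^2$ on $[\delta,T]$ by \eqref{eq:slope}. Lemma \ref{lmm:slope} also gives $E(\delta)=\sum2a_j^2+o(1)$ and $F(\delta)=\sum4a_j^4+o(1)$. So \eqref{eq:Fmono} yields
\[
F(T)\ge\sum_j4a_j^4-a_1^2s_1-o(1).
\]
Compare the two bounds, insert $E_j=2a_j^2-(s_j-s_{j+1})$ and sum by parts. We obtain
\[
\sum_jD_j^2+3a_1^2s_1+4\sum_{j\ge2}(a_j^2-a_{j-1}^2)s_j\le\sum_j(s_j-s_{j+1})^2+o(1)\le C\sqrt\e\sum_j|s_j|+o(1).
\]
By \eqref{eq:s} we have $|s_j|\le s_j+o(1)$. For small $\e$ it follows that all $D_j$ and $s_j$ are $o(1)$. Hence $E_j=2a_j^2+o(1)$ and $M_j=a_j+o(1)$. Now \eqref{eq:dist} gives $\|u(T)-R_\xi\|_{H^1}=o(1)$, and the gaps of $\xi$ are at least $1/\delta-3$. For small $\delta$, the function $u(T)$ thus lies in the open set $\cN_\e$. This contradicts the definition of $T$.
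\end{proof}

\subsection{Convergence near each crest}
From now on $T=\infty$. The following proposition is the main step toward \eqref{eq:intro}.

\begin{proposition}\label{pro:local}
For each $j$,
\begin{align}\label{eq:local}
u(\cdot+z_j(t),t)-u(z_j(t),t)e^{-|\cdot|}\to0\quad\text{in }H^1_{loc}(\R)\text{ as }t\to\infty.
\end{align}
\end{proposition}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we assume $a:=a_j>0$, and we write $c=c_j$. We use the moving coordinate $x-z_j(t)$ and call it $x$ again. In \eqref{eq:alpha} and \eqref{eq:beta} this replaces $b$ by $\tilde b=b-\dot z_j$. By \eqref{eq:slope} and \eqref{eq:mod}, for $t\ge1$ and $|x|\le\kappa t+1$ we have
\begin{align}\label{eq:zone}
u=ae^{-|x|}+O(\sigma),\qquad|v|=ae^{-|x|}+O(\sigma),\qquad\tilde b=-c(1-e^{-2|x|})+O(\sigma).
\end{align}
A constant $r\in(0,\frac14)$, independent of $\e$, will be fixed in Step 3. We then take $\e$ so small that $\sigma/r^2$ is small.

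\textbf{Step 1.} We show that $\alpha$ decays ahead of the crest:
\begin{align}\label{eq:K0}
\int_1^\infty K_0(t)\,dt<\infty,\qquad K_0(t):=\int_r^\infty e^{-x/2}\alpha^2\,dx.
\end{align}
Let $\vartheta=1-e^{-2x}$, $\chi=(e^{-r/2}-e^{-x/2})^+$ and $\omega=\vartheta\chi$. Then $\omega$ is bounded, vanishes for $x\le r$, and satisfies $0\le\omega'\le Ce^{-x/2}$. By \eqref{eq:alpha} and Fubini's theorem,
\[
\frac d{dt}\int_\R\omega\alpha^2dx\le\int_r^\infty\alpha^2(y)\Big[\omega'(y)\tilde b(y)+\tfrac23\alpha(y)\int_r^y\omega'(x)u(x)e^{x-y}dx\Big]dy.
\]
Let $y\le\kappa t+1$. By \eqref{eq:zone}, the inner integral is $ae^{-y}\omega(y)+O(\sigma)e^{-y/2}$, and $|\alpha(y)|\le2ae^{-y}+C\sigma$. Since $\frac43a^2e^{-2y}=c\vartheta'$ and $\vartheta\ge r$ for $y\ge r$, the bracket is at most
\[
-c\vartheta\omega'+c\vartheta'\omega+C\sigma e^{-y/2}=-c\vartheta^2\chi'+C\sigma e^{-y/2}\le-\tfrac14cr^2e^{-y/2}.
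\]
For $y>\kappa t+1$ the bracket is $O(e^{-y/2})$. Hence
\[
\frac d{dt}\int_\R\omega\alpha^2dx\le-\tfrac14cr^2K_0+Ce^{-\kappa t/2},
\]
and \eqref{eq:K0} follows.

\textbf{Step 2.} We construct integral curves of $\tilde b$ along which boundary terms can be evaluated. In the strip $|x|<1$, $t\ge1$, we have $w\ge a/4$. Let $\Gamma=\int_0^x\sgn(v)S\,dx'$. By \eqref{eq:w} there is a Lipschitz function $W$ on the strip with
\begin{align}\label{eq:W}
W_x=w,\qquad W_t+\tilde bw=\Gamma.
\end{align}
The map $(x,t)\mapsto(y,t)=(W(x,t),t)$ is bi-Lipschitz. In the new variables $\Gamma$ is bounded and Lipschitz in $y$, so $\dot y=\Gamma$ generates a locally bi-Lipschitz flow. Pulling it back, we get for each $s\ge1$ a family of Lipschitz curves $X(t)$ with $X(s)=x_0$, defined until they leave the strip.

The map $(x_0,t)\mapsto(X(t),t)$ is locally bi-Lipschitz, so preimages of null sets are null. Therefore, for a.e. $x_0$, the following holds at a.e. $t$: the function $W$ is differentiable at $(X(t),t)$ and satisfies \eqref{eq:W} there, and $X(t)$ is a Lebesgue point of $v(t)$. We call such a curve regular. On a regular curve $W_t+w\dot X=\Gamma$, that is, $\dot X=\tilde b(X,t)$.

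For a regular curve put
\[
K(t)=\int_{X(t)}^\infty e^{-x/2}\alpha^2dx,\qquad I(t)=\int_{-\infty}^{X(t)}e^{x/2}\beta^2dx.
\]
Test \eqref{eq:alpha} with $e^{-x/2}\min(1,(x-X)^+/\lambda)$ and let $\lambda\to0$. The boundary term $(\tilde b-\dot X)\alpha^2$ vanishes, and we get, in distributions,
\[
\dot K\le e^{-X/2}\big(-\tfrac16U^2+\tfrac23uA\big)(X)-\frac12\int_X^\infty e^{-x/2}\big(\tilde b\alpha^2-\tfrac16U^2+\tfrac23uA\big)dx.
\]
We have $U^2\le C\alpha^2$ and $|A(x)|\le C\int_x^\infty e^{x-y}\alpha^2dy$. Consequently,
\begin{align}\label{eq:K}
\dot K+\tfrac1{12}U(X,t)^2\le CK.
\end{align}

\textbf{Step 3.} We show that, as long as $|X|\le2r$,
\begin{align}\label{eq:I}
\dot I\le-\tfrac c4I+CU(X,t)^2+Ce^{-\kappa t/2}.
\end{align}
Test \eqref{eq:beta} in the same way and apply Fubini's theorem to the terms containing $B$. This gives
\[
\dot I\le\tfrac16e^{X/2}U(X,t)^2+\int_{-\infty}^X\beta^2\Big[\tfrac12e^{y/2}\big(\tilde b-\tfrac16\alpha^2\big)+\tfrac23\beta\,\Lambda(y)\Big]dy,
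\]
where
\[
\Lambda(y)=\int_y^X\tfrac12e^{x/2}u(x)e^{y-x}dx-e^{X/2}u(X)e^{y-X}.
\]
Let $-\kappa t-1\le y\le X$. On $[y,X]$ we have $u(x)=ae^x+O(r)$ by \eqref{eq:zone}. So
\[
\Lambda(y)=-ae^{3y/2}+O(r)e^{y/2}=-e^{y/2}(u(y)+O(r)).
\]
Also $\tilde b=\frac23u^2-c+O(r)$ and $\alpha=2u-\beta$. Hence the bracket equals
\[
e^{y/2}\Big[-\tfrac c2-\tfrac13u\beta-\tfrac1{12}\beta^2+O(r)\Big].
\]
By \eqref{eq:zone}, $u\beta=u^2-uv\ge-C\sigma$. The constants in these error terms do not depend on $r$ or $\e$. We fix $r$ so small that the bracket is at most $-\frac c4e^{y/2}$. For $y<-\kappa t-1$ the bracket is $O(e^{y/2})$. This proves \eqref{eq:I}.

\textbf{Step 4.} Fix $\tau>0$. From here on $o(1)$ refers to $t\to\infty$. By \eqref{eq:K0}, for large $t$ there is $s\in[t-\tau-1,t-\tau]$ with $K_0(s)=o(1)$. Take a regular curve with $X(s)\in(r,2r)$. By \eqref{eq:zone} we have $\tilde b<0$ on $[r,1]$, so the curve stays to the left of $2r$. By \eqref{eq:K}, $K\le e^{C(\tau+1)}K_0(s)=o(1)$ up to time $t$, as long as the curve is in the strip. If it reached $-r$, the inequality $\alpha^2\ge2(u^2)_x$ would give
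\[
K\ge2\big(u(0)^2-u(-r)^2\big)\ge a^2r
\]
at that time, where $u(0)$ and $u(-r)$ denote spatial values. This is impossible for large $t$. So $-r<X<2r$ on $[s,t]$.

Now \eqref{eq:K} gives $K(t)+\int_s^tU(X,t')^2dt'=o(1)$, and \eqref{eq:I} gives $I(t)\le Ce^{-c\tau/4}+o(1)$. Since $\tau$ is arbitrary, there are points $X_t\in[-r,2r]$ such that
\[
g:=u+\sgn(x-X_t)u_x\to0\quad\text{in }L^2_{loc}(\R)\text{ as }t\to\infty.
\]
The function $\zeta=u-u(X_t,t)e^{-|x-X_t|}$ vanishes at $X_t$ and solves $\zeta+\sgn(x-X_t)\zeta_x=g$. Hence $\zeta\to0$ in $H^1_{loc}$. Finally, the condition $(G_x*u)(0,t)=0$ forces $X_te^{-|X_t|}\to0$, so $X_t\to0$. This proves \eqref{eq:local}.
\end{proof}

\subsection{Asymptotic stability}
It remains to show that the heights converge and that no energy is left between the peaks.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Put $\lambda_1=\kappa$, $\lambda_{N+1}=2c_N$ and $\lambda_j=\frac12(c_{j-1}+c_j)$ for $2\le j\le N$. For large $t$ we have $|\lambda_jt-z_i(t)|\ge\kappa t$ for all $i,j$. By \eqref{eq:mono}, the limits
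\[
J_j=\lim_{t\to\infty}J(\lambda_jt,t)
\]
exist. Moreover $J_{N+1}=0$. Indeed, apply \eqref{eq:mono} on $[1,t]$ to the line of slope $\frac32c_N$ through $(2c_Nt,t)$. It gives $J(2c_Nt,t)\le J(\frac12c_Nt,1)+o(1)=o(1)$.

Fix $\ell>0$ and let $t$ be large. The line of slope $\kappa/2$ through $(z_j(t)+\ell,t)$ meets the line $x=\lambda_{j+1}s$ at a time $t'<t$, and $t'\to\infty$ as $t\to\infty$. For $s\in[t',t]$ it lies between $z_j(s)+\ell+\kappa(t-s)$ and $\lambda_{j+1}s$. Similarly, the line of slope $\kappa/2$ through $(z_j(t)-\ell,t)$ meets $x=\lambda_js$ at a later time. Until then it lies between $\lambda_js$ and $z_j(s)-\ell-\kappa(s-t)$. Apply \eqref{eq:mono} on these two segments. Since $J(y,t)$ decreases in $y$, we get
\begin{equation}\label{eq:between}
\begin{aligned}
0&\le J(z_j(t)+\ell,t)-J(\lambda_{j+1}t,t)\le Ce^{-\ell/2}+o(1),\\
0&\le J(\lambda_jt,t)-J(z_j(t)-\ell,t)\le Ce^{-\ell/2}+o(1).
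\end{aligned}
\end{equation}
By Proposition \ref{pro:local},
\[
J(z_j(t)-\ell,t)-J(z_j(t)+\ell,t)=2u(z_j(t),t)^2+O(e^{-\ell/2})+o(1).
\]
As $\ell$ is arbitrary, $2u(z_j(t),t)^2\to J_j-J_{j+1}$. By \eqref{eq:mod}, $u(z_j(t),t)$ therefore converges to a number $a_j^+$ with $|a_j^+-a_j|\le C\e$. This bound is enough, because we may run the proof with a smaller $\e$. From \eqref{eq:local} and \eqref{eq:zdot} we get $\dot z_j\to\frac23(a_j^+)^2$.

When $y'-y$ is large, $\Psi(x-y)-\Psi(x-y')\ge\frac14$ on $[y,y']$. Hence \eqref{eq:between} and $J_{N+1}=0$ show that the energy in the set
\[
\{x>\kappa t:\ |x-z_j(t)|>\ell\text{ for all }j\}
\]
is at most $Ce^{-\ell/2}+o(1)$. The same bound holds for the energy of the limiting train in this set. On the intervals $|x-z_j(t)|\le\ell$ we use \eqref{eq:local}. Letting $t\to\infty$ and then $\ell\to\infty$ proves \eqref{eq:intro}.
\end{proof}

\begin{remark}
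If $u_0=ae^{-|x|}$, then Theorem \ref{thm:main} (i) applies for every $\e>0$. So $u(t)$ is a translate of $u_0$ at every time, and \eqref{eq:zdot} shows that it moves at speed $\frac23a^2$. Thus \eqref{eq:peakon} is the only admissible solution with this datum. In particular, the spontaneous splitting of a peakon described in \cite{GaoLiu,GLL} is not admissible.
\end{remark}

\begin{remark}
The half-line in \eqref{eq:intro} cannot be replaced by $\R$. A very small peakon placed far enough to the left is an allowed perturbation. By Theorem \ref{thm:main} for $N+1$ peakons, it survives for all time and falls behind the others.
\end{remark}

\end{document}
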